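# The Jordan form of the antipode of the Malvenuto–Reutenauer Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Sottile gave formulas for the antipode of the Hopf algebra of permutations, observed that it has infinite order, and proved that this Hopf algebra is cofree. Later work found the characteristic polynomial of the antipode and upper bounds for the sizes of its Jordan blocks. We determine the complete Jordan form in every degree, for this and for every other free and cofree graded connected Hopf algebra in characteristic zero. The answer comes from a recursion of Kazhdan–Lusztig type. The main step is a hard Lefschetz theorem for $S^2-\mathrm{id}$.

## 1. Introduction

Let $K$ be a field of characteristic zero. All Hopf algebras $H=\bigoplus_{n\ge0}H_n$ are graded and connected, with $\dim H_n<\infty$. We write $S$ for the antipode, $H_+$ for the augmentation ideal, $\bar\Delta$ for the reduced coproduct, and $P=P(H)$ for the primitive elements. We call $H$ *free and cofree* if it is a tensor algebra as a graded algebra and a tensor coalgebra as a graded coalgebra.

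### 1.1. Previous results

Let $\mathfrak{S}Sym$ be the Malvenuto–Reutenauer Hopf algebra. Aguiar and Sottile [AS] computed its antipode in two bases and showed that $S$ has infinite order already in degree 3. They also gave a basis that exhibits its cofreeness and its primitive elements. Freeness is due to Poirier and Reutenauer [PR]. The strongest later results that I know on the linear structure of $S$ are the following.

* Foissy [F, Theorem 7] proved that a free and cofree Hopf algebra is determined up to isomorphism by its Hilbert series.
* Aguiar and Lauve [AL] found the characteristic polynomial of $S$ on $H_n$ for every $H$. Its roots are $\pm1$. Li and Zhou [LZ] recovered this from a triangularizing basis.
* Let $d_n$ be the nilpotency order of $S^2-\mathrm{id}$ on $H_n$. Aguiar and Lauve proved $d_n\le n$ in general, and $d_n\le n-1$ for $\mathfrak{S}Sym$ and $n\geq 2$. From computations, they suggested that $d_n=n$ for the Hopf algebra of signed permutations.
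* Aguiar and Mahajan [AM, Lemma 12.50] proved that $(S+\mathrm{id})^n(S-\mathrm{id})^{n-1}$ vanishes on $H_n$. Grinberg [G] lowered both exponents by one when $n\ge3$ and the elements of $H_1$ commute.

These results give the eigenvalues and bound the largest Jordan blocks. We count the blocks of every size.

### 1.2. New results

Let $H$ be free and cofree, with Hilbert series $h(x)$. Define Laurent polynomials $L_n(q)=\sum_w l_{n,w}q^w$, for $n\ge1$, by three conditions:

$$\prod_{n\ge1}(1-x^n)^{-L_n(1)}=h(x),\qquad L_n(q)=L_n(q^{-1}), \tag{1}$$

$$\prod_{n,w}(1-x^nq^{w-1})^{l_{n,w}}=1-q^{-1}\sum_{n\ge1}V_n(q)x^n\quad\text{with all }V_n(q)\in\mathbb Z[q]. \tag{2}$$

These conditions form an explicit recursion. Put
$$A_n(q)=q\,[x^n]\prod_{j<n}\prod_w(1-x^jq^{w-1})^{l_{j,w}} .$$
Then $V_n=L_n-A_n$. So for $w>0$ we have $l_{n,w}=l_{n,-w}=[q^{-w}]A_n$, and $l_{n,0}$ is fixed by the value $L_n(1)$.

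With a variable $y$ satisfying $y^2=1$, define integers $c^\pm_{n,w}$ by
$$\prod_{n,w}(1-yx^nq^w)^{-l_{n,w}}=\sum_{n,w}\bigl(c^+_{n,w}+y\,c^-_{n,w}\bigr)x^nq^w .$$

**Theorem A.** *Let $H$ be free and cofree. For all $n,r\ge1$, the number of Jordan blocks of $S|_{H_n}$ of size $r$ and eigenvalue $\pm1$ is*
$$c^\pm_{n,r-1}-c^\pm_{n,r+1}.$$

For $\mathfrak{S}Sym$ we have $h(x)=\sum n!\,x^n$. Writing $J_r$ for a block of size $r$, the theorem gives:

| $n$ | $l_{n,0},l_{n,1},\dots$ | eigenvalue $-1$ | eigenvalue $+1$ |
|---|---|---|---|
| 1 | 1 | $J_1$ | none |
| 2 | 1 | $J_1$ | $J_1$ |
| 3 | 2, 1 | $J_2+3J_1$ | $J_1$ |
| 4 | 11, 2, 1 | $J_3+2J_2+11J_1$ | $J_2+4J_1$ |
| 5 | 58, 13, 3, 1 | $J_4+3J_3+13J_2+59J_1$ | $J_3+3J_2+13J_1$ |
| 6 | 394, 70, 15, 3, 1 | $J_5+3J_4+15J_3+70J_2+393J_1$ | $J_4+5J_3+17J_2+72J_1$ |

Theorem A follows from a structure theorem.

**Theorem B.** *Let $H$ be free and cofree. It has an increasing Hopf algebra filtration $(F_w)_{w\in\mathbb Z}$, finite in each degree, with the following properties.*

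1. *$\operatorname{gr}H\cong\operatorname{Sym}(L)$ as bigraded Hopf algebras, where $L$ is primitive and has dimension $l_{n,w}$ in degree $n$ and weight $w$.*
2. *$N=S^2-\mathrm{id}$ maps $F_w$ into $F_{w-2}$, and $N^w:\operatorname{gr}_wH\to\operatorname{gr}_{-w}H$ is bijective for every $w\ge0$.*
3. *$\sum_w\dim(\operatorname{gr}_wP_n)\,q^{-w}=V_n(q)$, and $\dim P_n/(P_n\cap H_+^2)=V_n(0)$.*

Property 2 says that $F$ is the monodromy filtration of $N$, so $F$ is canonical. For $\mathfrak{S}Sym$, property 3 refines the count in [AS] of primitive elements by permutations without global descents. For example, $V_4=10+2q+q^2$ and $V_5=55+12q+3q^2+q^3$.

**Corollary C.** *Let $H$ be free and cofree. The minimal polynomial of $S|_{H_n}$ is*

* *$(z+1)^{n}(z-1)^{n-1}$ for all $n\ge1$, if $\dim H_1\ge2$;*
* *$(z+1)^{n-1}(z-1)^{n-2}$ for all $n\ge3$, if $\dim H_1=1$ and $\dim H_2\ge2$.*

The second case includes $\mathfrak{S}Sym$. The Hopf algebra of signed permutations is free and self-dual [NT], so the first case confirms the suggestion of Aguiar and Lauve.

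### 1.3. Method

We construct a self-dual Lie bialgebra that is free as a Lie algebra, together with a one-parameter deformation (§3). We prove hard Lefschetz for the composite of its cobracket and bracket (§4), and then transfer the result to $H$ (§5).

Several ideas are borrowed. Proving hard Lefschetz and the Hodge–Riemann relations together, by induction and deformation, follows de Cataldo–Migliorini [dCM] and Elias–Williamson [EW]. The operator identities in §4 are formal versions of the Kähler and Nakano identities. The link between $S^2$ and the composite of cobracket and bracket goes back to Drinfeld. The recursion (1)–(2) resembles the characterization of Kazhdan–Lusztig polynomials of matroids by a symmetry condition [PXY].

We use the Poincaré–Birkhoff–Witt (PBW) theorem, finite-dimensional $\mathfrak{sl}_2$ theory, and three standard homological facts (see [We, Ch. 7] and [LV, Chs. 2–3]). Let $\Omega(H)=\bigoplus_k H_+^{\otimes k}$ be the cobar complex, whose differential is the odd derivation extending $\bar\Delta$.

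* **(H1)** A free Lie algebra has no homology in degrees $\ge2$.
* **(H2)** Let $\pi:(\operatorname{Sym}_+L)^{\otimes k}\to\bigwedge^kL$ be projection to $L^{\otimes k}$ followed by the wedge product. It induces an algebra isomorphism $H^\bullet(\Omega(\operatorname{Sym}L))\cong\bigwedge L$.
* **(H3)** $H$ is cofree if and only if $H^2(\Omega(H))=0$. Dually, a graded connected algebra is free if and only if its $\operatorname{Tor}_2(K,K)$ vanishes.

## 2. Linear algebra

In this section the scalars are real.

### 2.1. Lefschetz spaces

A *Lefschetz space of type $r$* is a finite-dimensional space $M=\bigoplus M^w$, with all weights $w\equiv r \pmod 2$, equipped with:

* a nondegenerate symmetric form with $(M^w,M^{w'})=0$ unless $w+w'=0$;
* a self-adjoint operator $\ell$ of weight $-2$.

It *satisfies HL* if $\ell^w:M^w\to M^{-w}$ is bijective for all $w\ge0$. A *top vector* is an $x\in M^w$, $w\ge0$, with $\ell^{w+1}x=0$. We call $M$ *polarized* if it satisfies HL and
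$$(-1)^{(r-w)/2}(x,\ell^wx)>0$$
for every nonzero top vector $x$ of weight $w$.

Suppose that $M$ satisfies HL. Let $\mathsf w$ act as $w$ on $M^w$. There is a unique operator $\lambda$ of weight 2 with $[\lambda,\ell]=\mathsf w$. This makes $M$ an $\mathfrak{sl}_2$-module, and the top vectors are the homogeneous vectors killed by $\lambda$. The Weyl element $\sigma=\exp(\ell)\exp(-\lambda)\exp(\ell)$ satisfies
$$\sigma(\ell^jx)=(-1)^j\frac{j!}{(w-j)!}\,\ell^{w-j}x$$
for top vectors $x$ of weight $w$ and $0\le j\le w$. Define the *Hodge form* by
$$\langle x,y\rangle=(-1)^{(r-w)/2}(x,\sigma y)\qquad(x,y\in M^w),$$
with distinct weights orthogonal.

The formula for $\sigma$ shows that this form is symmetric and nondegenerate, and that the Lefschetz decomposition is orthogonal for it. It also shows that $\ell^*=\lambda$, where $*$ always denotes the adjoint for Hodge forms. The Hodge form is positive definite exactly when $M$ is polarized. In that case we write $|x|^2=\langle x,x\rangle$.

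Hodge forms multiply under tensor products, where $\ell$ acts as $\ell\otimes1+1\otimes\ell$ and types add. Hence tensor products of polarized spaces are polarized. So are orthogonal direct summands.

The first lemma is the substitute for weak Lefschetz used in [EW].

**Lemma 2.1.** *Let $f:M\to M'$ be a map of Lefschetz spaces of weight $-1$ that commutes with $\ell$ and satisfies $(fx,fy)=s(x,\ell y)$ for a scalar $s$. If $M'$ is polarized and $f$ is injective in positive weights, then $M$ satisfies HL.*

*Proof.* Suppose $x\in M^w$, $w\ge1$, and $\ell^wx=0$. Then $fx$ is a top vector of weight $w-1$, and $(fx,\ell^{w-1}fx)=s(x,\ell^wx)=0$. So $fx=0$ and $x=0$. Finally, $\dim M^w=\dim M^{-w}$. ∎

**Lemma 2.2.** *Let $M$ and $M'$ satisfy HL and have types $r$ and $r-1$. Let $d:M\to M'$ and $\partial:M'\to M$ have weight $-1$, commute with $\ell$, and satisfy $(dx,y)=(x,\partial y)$. Then*
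$$d^*=[\lambda,\partial],\qquad \partial^*=-[\lambda,d],\qquad[\lambda,\partial^*]=0,\qquad[\ell,\partial^*]=-d .$$

*Proof.* If nonzero, $d$ is a lowest weight vector of weight $-1$ in the $\mathfrak{sl}_2$-module $\operatorname{Hom}(M,M')$. So $d$ and $d'=[\lambda,d]$ span a standard two-dimensional module. This gives $[\lambda,d']=0$, $[\ell,d']=d$ and $\sigma d'=d\sigma$. Likewise $\sigma\partial'=\partial\sigma$ for $\partial'=[\lambda,\partial]$.

Let $x\in M^w$ and $\epsilon=(-1)^{(r-w)/2}$. For $y\in M'$ of weight $w-1$,
$$\langle dx,y\rangle=\epsilon(x,\partial\sigma y)=\epsilon(x,\sigma\partial'y)=\langle x,\partial'y\rangle .$$
For $y\in M'$ of weight $w+1$,
$$\langle\partial y,x\rangle=\epsilon(y,d\sigma x)=\epsilon(y,\sigma d'x)=-\langle y,d'x\rangle .\qquad∎$$

### 2.2. Families

Let $R=\mathbb R[t]$, with $t$ of weight $-2$. A *family of type $r$* is a graded free $R$-module $M$ of finite rank, with weights $\equiv r\pmod 2$, equipped with:

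* a unimodular symmetric form $M\otimes_RM\to R$ that preserves weights;
* a self-adjoint $R$-linear operator $D$ of weight $-2$ such that $\prod_i(D-c_it)=0$ for some real numbers $c_i\ge0$.

The family is *strict* if all $c_i$ can be taken positive. Tensor products over $R$ of families are families, with operator $D\otimes1+1\otimes D$.

Let $\theta\in[0,1)$. For a strict family we also allow $\theta=1$. The operator $E_\theta=(1-\theta)t+\theta D$ is then invertible on $M[t^{-1}]$. Define
$$M_\theta=M/E_\theta M,\qquad (x,y)_\theta=[t^{-1}]\,(x,E_\theta^{-1}y),\qquad \ell=D-t .$$

This is a Lefschetz space of type $r$. Indeed, $\dim M_\theta^w=\dim M^w-\dim M^{w+2}$ is independent of $\theta$, so $M_\theta$ is finite-dimensional. If $(x,y)_\theta=0$ for all $x$, then replacing $x$ by $t^jx$ shows that $(x,E_\theta^{-1}y)\in R$ for all $x$. Unimodularity then gives $y\in E_\theta M$.

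On $M_\theta$ we have
$$D=(1-\theta)\ell,\qquad t=-\theta\ell. \tag{3}$$
In particular $M_0=M/tM$, with the reduced form and $\ell=D$.

The spaces $M_\theta$ form a vector bundle over the parameter interval, on which $\ell$ and the form are continuous. If all $M_\theta$ satisfy HL, then $\lambda$ and the Hodge form are also continuous. The signature of the Hodge form is then constant. This proves:

**Lemma 2.3.** *If every $M_\theta$ satisfies HL and one of them is polarized, then all are polarized.*

Call $M$ *good* if $M_\theta$ is polarized for all $\theta\in[0,1)$.

**Lemma 2.4.** *If $(M,D)$ is good and $a>0$, then the strict family $(M,D+at)$ is polarized at every $\theta\in[0,1]$.*

*Proof.* Put $\theta'=\theta/(1+a\theta)<1$. Then $(1-\theta)t+\theta(D+at)=(1+a\theta)E_{\theta'}$, so the new quotient is $M_{\theta'}$. Its form is divided by $1+a\theta$, and by (3) so is its Lefschetz operator. ∎

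**Lemma 2.5.** *Let $f:M\to M'$ be an $R$-linear map of families that commutes with $D$ and has torsion-free cokernel. For every $\theta$ allowed for both families, the kernel of $M_\theta\to M'_\theta$ is the image of $\ker f$.*

*Proof.* If $fx=E_\theta y$, then $y=f(E_\theta^{-1}x)$, so $t^jy\in fM$ for some $j$. Hence $y=fx'$ with $x'\in M$, and $x-E_\theta x'\in\ker f$. ∎

## 3. A deformed Lie bialgebra

Fix a graded $\mathbb Q$-space $W=\bigoplus_{n\ge1}W_n$, with each $W_n$ finite-dimensional and equipped with a positive definite form. Our objects have three gradings: *degree*, *length* and *weight*. Elements of $W_n$ have degree $n$, length 1 and weight 0. We write $\|x\|$ for the length of $x$.

All maps preserve degree and length, and distinct degrees or lengths are orthogonal. Everything has finite rank in each degree. **We suppress the degree, and read finiteness statements one degree at a time.**

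We will construct a trigraded space $V=\bigoplus_{m\ge1}V(m)$, where $V(m)$ has length $m$ and $V(1)=W$. Put
$$\mathcal L=\mathbb Q[t]\otimes\operatorname{Lie}(V).$$
The bracket adds degrees and lengths, and it has weight $-1$: if $x,y$ have weights $a,b$, then $[x,y]$ has weight $a+b-1$.

Let $C^k(m)$ be the length $m$ part of $\bigwedge^k_{\mathbb Q[t]}\mathcal L$, so that $C^1(m)=\mathcal L(m)$. The Chevalley–Eilenberg boundary is
$$\partial(x_1\wedge\dots\wedge x_k)=\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_k .$$
By (H1), this complex is exact at $C^k(m)$ for $k\ge2$. It is split, being extended from $\mathbb Q$. Also $\mathcal L(m)=\partial C^2(m)\oplus\mathbb Q[t]V(m)$.

**Proposition 3.1.** *One can choose $V$, a $\mathbb Q[t]$-linear odd derivation $d$ of $\bigwedge\mathcal L$ of weight $-1$ with $d\mathcal L\subset\bigwedge^2\mathcal L$, and weight-preserving unimodular symmetric forms on the $\mathcal L(m)$ extending the form on $W$, so that the following hold. Extend the forms to $C^k(m)$ by determinants, and put $D=d\partial+\partial d$.*

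**(a)** *$d^2=0$ and $(dx,y)=(x,\partial y)$.*

**(b)** *For homogeneous $x_1,\dots,x_k\in\mathcal L$,*
$$D(x_1\wedge\dots\wedge x_k)=\sum_i x_1\wedge\dots\wedge Dx_i\wedge\dots\wedge x_k+t\sum_{i<j}\|x_i\|\,\|x_j\|\;x_1\wedge\dots\wedge x_k. \tag{4}$$

**(c)** *The complex $(C^\bullet(m),d)$ is exact at $C^k(m)$ for $k\ge2$.*

**(d)** *Let $Z(m)$ be the kernel of $d$ on $C^2(m)$. For $m\ge2$, the map $d$ induces an isomorphism*
$$V(m)\cong Z(m)\big/\bigl(tZ(m)+d\partial C^2(m)\bigr).$$

*Proof.* Put $dW=0$. Let $m\ge2$, and assume that everything is constructed in smaller lengths. Write $C^k=C^k(m)$.

For $k\ge2$, the module $C^k$, its unimodular form and the map $d:C^k\to C^{k+1}$ are already determined. So is $A=\partial C^2\cong C^2/\partial C^3$. On these $C^k$ we have $d^2=0$, because $d^2$ is a derivation. Laplace expansion and (a) in smaller lengths show that $d:C^k\to C^{k+1}$ is adjoint to $\partial$. Dualizing the split $\partial$-complex, we find that $d$ is exact at $C^k$ for $k\ge3$, and that
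$$Z=Z(m)=(\partial C^3)^\perp\cong\operatorname{Hom}_{\mathbb Q[t]}(A,\mathbb Q[t]). \tag{5}$$

For $k\ge2$, let $\tilde D$ be the operator on $C^k$ given by the right side of (4). It is self-adjoint. Moreover, $\tilde D-\binom m2t$ is the derivation of the wedge product that extends
$$D':x\mapsto Dx-\tbinom{\|x\|}{2}tx .$$
In lengths less than $m$, the operator $D$ commutes with $d$ and $\partial$. So in those lengths $D'$ commutes with $d$ and is a derivation of the bracket. It follows that $\tilde D$ commutes with the maps $d$ and $\partial$ between the $C^k$ with $k\ge2$.

Next, $d\partial+\partial d=\tilde D$ on $C^k$ for $k\ge3$. Indeed, $d$ is a derivation and $\partial$ is a differential operator of order at most 2 on the exterior algebra. So their anticommutator has order at most 2, and it kills 1. Its value on $x_1\wedge\dots\wedge x_k$ is therefore determined by its values on the $x_i$ and the $x_i\wedge x_j$. These have length less than $m$, where (4) holds.

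Put $\Theta=\tilde D-\partial d$ on $C^2$. It is self-adjoint, and on $C^3$ we have
$$\Theta\partial=\partial(\tilde D-d\partial)=\partial^2d=0 .$$
Taking adjoints gives $d\Theta=0$. So $d(\partial y)=\Theta y$ defines a map $d:A\to Z$, and (b) now holds on $C^2$ as well.

Choose a graded $\mathbb Q$-complement of $tZ+dA$ in $Z$. Let $V(m)$ be a copy of it with weights raised by 1, and let $d$ on $V(m)$ be the identification. This gives (d). By the graded Nakayama lemma, $d:\mathcal L(m)\to Z$ is onto, which gives (c).

Define the form on $\mathcal L(m)=A\oplus\mathbb Q[t]V(m)$ by
$$(x,\partial y)=(\partial y,x)=(dx,y),\qquad (V(m),V(m))=0 .$$
This is well defined by (5) and the self-adjointness of $\Theta$. It gives (a).

The determinant of this form is homogeneous, so unimodularity can be checked modulo $t$. Suppose that $a+v$, with $a\in A$ and $v\in V(m)$, lies in the radical modulo $t$. Pairing with $A$ and using (5) gives $d(a+v)\in tZ$, so $v=0$. Then, under (5), $a$ pairs to zero modulo $t$ with $d\mathcal L(m)=Z$. Hence $a\in tA$. ∎

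## 4. The hard Lefschetz theorem

Extend scalars to $\mathbb R$. Formula (4) has the following consequence.

> **(∗)** For $k\ge2$, $C^k(m)$ is an orthogonal sum of pieces indexed by the partitions $m=m_1+\dots+m_k$. Up to a positive rescaling of the form, each piece is an orthogonal direct summand of $\mathcal L(m_1)\otimes\dots\otimes\mathcal L(m_k)$, with $D$ shifted by $at$, where $a=\sum_{i<j}m_im_j>0$.

The summand consists of the tensors that are alternating in the factors of equal length.

If a polynomial $p(D)$ vanishes on $C^2(m)$, then $Dp(D)=\partial\,p(D)\,d$ vanishes on $\mathcal L(m)$. So, by induction on $m$, each $C^k(m)$ is a family of type $m-k$, and it is strict for $k\ge2$. The parity condition for the new generators follows from (d).

By adjointness and unimodularity,
$$\ker\bigl(d|_{\mathcal L(m)}\bigr)=(\partial C^2(m))^\perp\cong R\otimes V(m)^*, \tag{6}$$
where dualizing negates weights. By (c), the image of each $d:C^k(m)\to C^{k+1}(m)$, $k\ge1$, is a kernel. So these maps have torsion-free, hence free, cokernels.

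**Theorem 4.1.** *Every $\mathcal L(m)$ is good. For $m\ge2$, all weights of $V(m)$ are positive.*

*Proof.* For $m=1$ we have $D=0$, and $\mathcal L(1)_\theta$ is $W$ with a positive definite form. Let $m\ge2$, assume the theorem for smaller lengths, and write $C^k=C^k(m)$.

**Step 1. $C^k_\theta$ is polarized for all $k\ge2$ and $\theta\in[0,1]$.**

By (∗) and Lemma 2.4, it suffices to show that $M=\mathcal L(m_1)\otimes\dots\otimes\mathcal L(m_j)$ is good whenever all $m_i<m$. We use induction on its type $\sum(m_i-1)$. Applying $d$ in each factor gives
$$f:M\longrightarrow M'=\bigoplus_i\mathcal L(m_1)\otimes\dots\otimes C^2(m_i)\otimes\dots\otimes\mathcal L(m_j).$$
This map commutes with $D$, and $(fx,fy)=(x,Dy)$.

If the type is zero, then $M'=0$. Otherwise $M'$ is good by (∗), Lemma 2.4 and the induction on the type.

Each $d:\mathcal L(m_i)\to C^2(m_i)$ has free cokernel, so it is the direct sum of an isomorphism and a zero map. Hence $f$ has free cokernel, and $\ker f$ is the tensor product of the kernels of these maps. By (6) and the induction on $m$, all weights of $\ker f$ are $\le0$.

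By Lemma 2.5, $M_\theta\to M'_\theta$ is injective in positive weights for $\theta<1$. By (3) and Lemma 2.1, $M_\theta$ satisfies HL. The space $M_0$ is a tensor product of polarized spaces, so $M$ is good by Lemma 2.3.

**Step 2. Identities and a uniform estimate.**

Put $s=1-\theta$ and $e=\partial^*$. Lemma 2.2 gives
$$e=-[\lambda,d],\qquad d^*=[\lambda,\partial],\qquad[\lambda,e]=0,\qquad[\ell,e]=-d. \tag{7}$$
From $\partial^2=0$ we get $e^2=0$. Applying $[\lambda,\cdot]$ to $d^2=0$ gives $de+ed=0$.

By (3), $d\partial+\partial d=s\ell$. Taking the adjoint of this equation, or applying $[\lambda,\cdot]$ to it, gives respectively
$$d^*e+ed^*=s\lambda, \tag{8}$$
$$(dd^*+d^*d)-(e\partial+\partial e)=s\,\mathsf w. \tag{9}$$
Each identity is valid as soon as all the spaces it involves satisfy HL. So (8) and (9) are available at present on $C^k_\theta$ for $k\ge3$.

By (c) and Lemma 2.5, $d$ is exact at $C^3_\theta$ for every $\theta\in[0,1]$. Thus $\Box=dd^*+d^*d$ is positive definite on $C^3_\theta$. By compactness, its eigenvalues are at least some $\gamma>0$ independent of $\theta$. (If $C^3=0$, take $\gamma=1$.) Every nonzero eigenvalue of $d^*d$ on $C^2_\theta$ is an eigenvalue of $\Box$. Therefore
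$$|dy|^2\ge\gamma|y|^2\quad\text{for all }y\in C^2_\theta\text{ that are Hodge-orthogonal to }\ker d. \tag{10}$$

**Step 3. The weights of $V(m)$ are positive.**

Work at $\theta=1$, where $s=0$, $\ell=-t$ and $C^k_1=C^k/DC^k$ for $k\geq 2$. Let $z\in Z=Z(m)$ have negative weight, and let $\bar z\in C^2_1$ be its class.

By (9), $\Box=e\partial+\partial e$ on $C^3_1$. Its two expressions show that $\Box$ preserves both $\ker d$ and $\ker e$. Both kernels contain $e\bar z$, so both contain $y=\Box^{-1}e\bar z$. Hence $e\bar z=\Box y=e\partial y$, and $d\partial y=-\partial dy=0$. It follows that
$$\bar z-\partial y\in\ker d\cap\ker e\subset C^2_1 .$$

By (7), this intersection is an $\mathfrak{sl}_2$-submodule. So each of its vectors of negative weight is $\ell$ applied to another of its vectors. By Lemma 2.5 we can therefore write $\bar z-\partial y=\ell\bar z'$ with $z'\in Z$. By exactness, $y=d\bar x$ for some $x\in C^2$.

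Lifting to $C^2$, there is $x'\in C^2$ with
$$z=-tz'+\partial dx+Dx'=-tz'-d\partial x+D(x+x').$$
Applying $d$ gives $Dd(x+x')=0$. Since $C^3$ is strict, $d(x+x')=0$. Thus $D(x+x')=d\partial(x+x')$, and
$$z=-tz'+d\partial x' .$$
So $Z/(tZ+d\partial C^2)$ has no negative weights. By (d), all weights of $V(m)$ are at least 1.

**Step 4. $C^1_\theta$ satisfies HL for $\theta<1$.**

By Step 3, (6) and Lemma 2.5, the map $d:C^1_\theta\to C^2_\theta$ is injective in all weights $\ge0$. Also $(dx,dy)_\theta=s(x,\ell y)_\theta$. So Lemma 2.1 applies.

For $\theta<1$, identities (7)–(9) now hold on the whole complex, with $C^0=0$. By (c) and Lemma 2.5, $d$ is exact at $C^2_\theta$.

**Step 5. $C^1_\theta$ is polarized.**

The set of weights of $C^1_\theta$ is finite and independent of $\theta$. Choose $\theta<1$ so close to 1 that $s(w+1)<\gamma$ for all these weights $w$. By Lemma 2.3, it suffices to treat this $\theta$.

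Let $T\subset C^1_\theta$ be the space of top vectors of weight $w\geq 0$. The Hodge form is nondegenerate on $T$, and we must show that it is positive there. The operator $X=\partial e$ is self-adjoint, and $\langle Xx,x\rangle=|ex|^2$. For $x\in T$, identities (7) and (8) give
$$\lambda Xx=[\lambda,\partial]ex=d^*ex=s\lambda x=0 .$$
So $XT\subset T$.

Put $y=ex$. It has weight $w+1$ and satisfies $ey=0$ and $d^*y=0$. In particular, $y$ is orthogonal to $dC^1_\theta=\ker(d|_{C^2_\theta})$. By (9) and (10),
$$\langle Xx,Xx\rangle=\langle\partial y,\partial y\rangle=|dy|^2-s(w+1)|y|^2\ge\bigl(\gamma-s(w+1)\bigr)|y|^2 .$$
Thus the Hodge form is positive definite on $XT$. Consequently $T$ is the orthogonal direct sum of $XT$ and $\ker(X|_T)$.

Let $0\ne x\in\ker(X|_T)$. Then $ex=0$, so (9) gives $|dx|^2=sw\langle x,x\rangle$. By Step 4, $dx\ne0$. Hence $w>0$ and $\langle x,x\rangle>0$. ∎

Now set $t=0$. The conclusions about weights and ranks hold over $\mathbb Q$, and hence over $K$. We obtain the following.

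**Corollary 4.2.** *The free Lie algebra $L=K\otimes\operatorname{Lie}(V)$, with the square-zero derivation $d$ of $\bigwedge L$, has these properties.*

1. *$V(1)=W$ has weight 0, and $V(m)$ has positive weights for $m\ge2$.*
2. *$d[x,y]=x\cdot dy-y\cdot dx$ for $x,y\in L$, where the dot is the adjoint action.*
3. *$H^k(\bigwedge L,d)=0$ for $k\ge2$, and $\ker(d|_{L(m)})\cong K\otimes V(m)^*$.*
4. *For $D=\partial d$, the map $D^w:L^w\to L^{-w}$ is bijective for all $w\ge0$.*

Part 2 is (4) for $k=2$ and $t=0$, expanded using $\partial(x\wedge\omega)=x\cdot\omega-x\wedge\partial\omega$. Part 3 follows from (c), (6) and Lemma 2.5.

## 5. Passage to Hopf algebras

Let $U=U(L)$, the free associative $K$-algebra on $V$. Let $F_jU$ be the span of the products of homogeneous elements of $L$ whose weights sum to at most $j$. This filtration is finite in each degree.

Since the bracket has weight $-1$, PBW gives $\operatorname{gr}U=\operatorname{Sym}L$. The commutator maps $F_i\times F_j$ to $F_{i+j-1}$. It induces the Poisson bracket $\{\,,\}$ on $\operatorname{Sym}L$ that extends the bracket of $L$.

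**Proposition 5.1.** *$U$ has a Hopf algebra structure, graded by degree and by length, such that for every $x\in L^w$*
$$\bar\Delta x\in F_{w-1}(U_+\otimes U_+)\quad\text{and}\quad\pi(c(x))=dx, \tag{11}$$
*where $c(x)$ is the class of $\bar\Delta x$ in $\operatorname{gr}_{w-1}$. This Hopf algebra is cofree. Moreover, $\operatorname{gr}P(U)=\ker(d|_L)$ and $P(U)/(P(U)\cap U_+^2)\cong K\otimes W$.*

*Proof.* First, (11) passes from $x\in L^a$ and $y\in L^b$ to $[x,y]$. Indeed,
$$\bar\Delta[x,y]=[x\otimes1+1\otimes x,\bar\Delta y]-[y\otimes1+1\otimes y,\bar\Delta x]+[\bar\Delta x,\bar\Delta y].$$
The last term lies in $F_{a+b-3}$. The first two lie in $F_{a+b-2}$, with class $x\cdot c(y)-y\cdot c(x)$. Now apply $\pi$ and Corollary 4.2(2).

Declare $W$ primitive. Let $m\ge2$, let $L'$ be the Lie subalgebra generated by the $V(j)$ with $j<m$, and suppose that a coproduct satisfying (11) is defined on $U'=U(L')$. It is filtered, and $\operatorname{gr}U'=\operatorname{Sym}L'$ with $L'$ primitive.

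Consider the spectral sequence of the filtered differential algebra $\Omega(U')$. By (H2), its first page is $\bigwedge L'$. The differential on that page is a derivation that agrees with $d$ on $L'$, by (11). So it equals $d$.

In length $m$ we have $\bigwedge^kL'=\bigwedge^kL$ for all $k\ge2$. By Corollary 4.2(3), the second page therefore vanishes in length $m$ and cohomological degree 3.

Let $v$ run over a homogeneous basis of $V(m)$, and let $w$ be its weight. The element $dv\in\bigwedge^2L'$ is a cocycle, and all higher differentials on it vanish because their targets are zero. So it is represented by a cobar cocycle $\zeta_v\in F_{w-1}(U'_+\otimes U'_+)$ of the same degree and length. Put $\bar\Delta v=\zeta_v$ and extend $\Delta$ multiplicatively. The cocycle condition is exactly coassociativity on $v$. This completes the inductive construction of a connected graded bialgebra, hence a Hopf algebra.

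For $U$ itself, the second page is $H^\bullet(\bigwedge L,d)$. Apart from the scalars, it is concentrated in cohomological degree 1. So $\operatorname{gr}P(U)=\ker(d|_L)$ and $H^2(\Omega(U))=0$. By (H3), $U$ is cofree.

By Corollary 4.2(1) and (3), the primitive elements of length at least 2 lie in $F_{-1}$. Since $V$ has no negative weights, $F_{-1}\subset U_+^2$. The length 1 part of $U$ is $K\otimes W$, which gives the last assertion. ∎

The next lemma is part of [F, Theorem 7]. We include a short proof.

**Lemma 5.2 (Foissy).** *Two free and cofree Hopf algebras $H,H'$ with isomorphic graded spaces $P/(P\cap H_+^2)$ are isomorphic.*

*Proof.* Suppose that $\varphi$ is a Hopf isomorphism between the subalgebras generated in degrees less than $n$. Their degree $n$ parts are $B=(H_+^2)_n$ and the analogous $B'$. Write $H_n=B\oplus X\oplus Y$, with $X\subset P_n$ and $B\oplus X=B+P_n$. Choose $X'\subset P'_n$ likewise. By hypothesis, we can map $X$ isomorphically onto $X'$.

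By (H3), $\bar\Delta$ identifies $H_n/P_n$ with the space of cobar 2-cocycles of degree $n$, and similarly for $H'$. The map $\varphi\otimes\varphi$ identifies these two spaces of cocycles and carries $\bar\Delta B$ onto $\bar\Delta B'$. So there is an injection $\varphi:Y\to H'_n$ with $\bar\Delta\varphi=(\varphi\otimes\varphi)\bar\Delta$, whose image is a complement of $B'+P'_n$.

By freeness, $\varphi$ extends to a Hopf isomorphism between the subalgebras generated in degrees at most $n$. ∎

**Proposition 5.3.** *On $U$, the operator $S^2-\mathrm{id}$ maps $F_j$ into $F_{j-2}$. The induced operator of weight $-2$ on $\operatorname{Sym}L$ is the derivation extending $-D$.*

*Proof.* The antipode is the convolution series $\sum_k(\eta\varepsilon-\mathrm{id})^{*k}$, and $S^{-1}$ is the antipode of $U^{\mathrm{op}}$. So both $S$ and $S^{-1}$ preserve $F$, and both induce the antipode $S_0$ of $\operatorname{Sym}L$. Thus $\tau=S-S^{-1}$ lowers $F$ by at least 1.

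Let $x\in L^w$. Write $\bar\Delta x=\sum x'\otimes x''$, where in each term the filtration levels sum to at most $w-1$. We have
$$Sx=-x-\sum S(x')x'',\qquad S^{-1}x=-x-\sum x''S^{-1}(x').$$
Therefore
$$\tau x=-\sum[Sx',x'']-\sum x''\,\tau(x')\in F_{w-2}. \tag{12}$$
So $S^2x-x=S\tau x\in F_{w-2}$. Since $S^2$ is an algebra automorphism, $S^2-\mathrm{id}$ lowers $F$ by 2 on all of $U$ and induces a derivation of $\operatorname{Sym}L$.

It follows that $\tau$ also lowers $F$ by 2, so the second sum in (12) lies in $F_{w-3}$. The class of $\tau x$ in $\operatorname{gr}_{w-2}$ is thus $\beta(c(x))$, where $\beta(f\otimes g)=-\{S_0f,g\}$.

The element $c(x)$ is a 2-cocycle of $\Omega(\operatorname{Sym}L)$. By (H2) and (11), it is the sum of a coboundary and an element $c_0\in L\otimes L$ with $\pi(c_0)=dx$. We have $\beta(c_0)=\partial dx=Dx$. The map $\beta$ kills coboundaries, because $\operatorname{Sym}_+L$ is spanned by the powers $y^k$ with $y\in L$, and $\{y^i,y^j\}=0$.

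Hence the class of $S^2x-x$ is $S_0(Dx)=-Dx$. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** Choose $W$ with $\dim W_n=\dim P_n/(P_n\cap H_+^2)$. By Proposition 5.1 and Lemma 5.2, $H\cong U$. Transport $F$ to $H$.

We check that the polynomials $\sum_w\dim(L_n^w)q^w$ satisfy (1) and (2). The first condition in (1) follows from $\operatorname{gr}H=\operatorname{Sym}L$, and the second from Corollary 4.2(4).

The shifted weight $w-1$ is additive under the bracket. With this grading, PBW applied to the tensor algebra $U(L)$ gives (2), with $V_n(q)=\sum_w\dim(V_n^w)q^w$. This is a polynomial with constant term $\dim W_n$, by Corollary 4.2(1).

Since (1) and (2) have a unique solution, part 1 follows. Part 3 follows from Proposition 5.1 and Corollary 4.2(3).

By Corollary 4.2(4), $D$ and the weight operator extend to an $\mathfrak{sl}_2$-action on each $L_n$. This induces an action by derivations on $\operatorname{Sym}L$, which preserves each finite-dimensional space $(\operatorname{Sym}^kL)_n$. So the derivation extending $D$ satisfies HL on each of these spaces. Proposition 5.3 now gives part 2. ∎

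**Proof of Theorem A.** The map induced by $S$ on $\operatorname{Sym}^kL$ is $(-1)^k$. So $H_n=H_n^+\oplus H_n^-$, where $H_n^\pm$ is the generalized eigenspace for $\pm1$. The two projections are polynomials in $S$, so they preserve $F$.

Hence $\operatorname{gr}H_n^+$ and $\operatorname{gr}H_n^-$ are the sums of the even and of the odd symmetric powers of $L$, in degree $n$. In particular $\dim\operatorname{gr}_wH_n^\pm=c^\pm_{n,w}$.

Fix $n$ and the sign, work inside $H_n^\pm$, and write $c_w=c^\pm_{n,w}$. By $\mathfrak{sl}_2$ theory, $c_w=c_{-w}$, and $N^j:\operatorname{gr}_w\to\operatorname{gr}_{w-2j}$ is injective for $w\ge j$ and surjective for $w\le j$. As the filtration is finite, $\ker N^j\subset F_{j-1}$ and $N^jF_{j-1}=F_{-j-1}$. Therefore
$$\dim\ker N^j=\sum_{w=-j}^{j-1}c_w .$$
So $N$ has $c_{r-1}+c_r$ blocks of size at least $r$, and $c_{r-1}-c_{r+1}$ blocks of size exactly $r$.

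On $H_n^\pm$ we have $N=(S\mp\mathrm{id})(S\pm\mathrm{id})$, and the second factor is invertible. Thus $S$ and $N$ have the same block sizes there. ∎

**Proof of Corollary C.** By Theorem A, the largest block for the eigenvalue $\pm1$ has size $1+w$, where $-w$ is the lowest weight of $\operatorname{gr}H_n^\pm$. The weights of $L(m)$ are at least $1-m$, because the generators have weights $\ge0$. So the length $m$ part of $\operatorname{Sym}^kL$ has weights at least $k-m$.

Suppose that $\dim H_1\ge2$, and choose independent $a,b\in W_1$. In degree $n$ the length is at most $n$. So the weights are at least $1-n$ for odd $k$, and at least $2-n$ for even $k$. These bounds are attained by the nonzero elements $(\operatorname{ad}a)^{n-1}b$ and, for $n\ge2$, $a\,(\operatorname{ad}a)^{n-2}b$. For $n=1$ there is no even part.

Suppose instead that $W_1$ is spanned by $a$ and that $\dim H_2\ge2$. Since $a\wedge a=0$, induction on the construction in §3 shows that $L(m)$ vanishes in degree $m$ for all $m\ge2$. So the only monomial of $\operatorname{Sym}L$ of degree and length $n$ is $a^n$, which has weight 0. In particular, $\dim H_2\ge2$ forces $W_2$ to contain some $b\ne0$.

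All other monomials of degree $n$ have length at most $n-1$. For $n\ge3$, the weights are thus at least $2-n$ for odd $k$, and at least $3-n$ for even $k$. These bounds are attained by $(\operatorname{ad}a)^{n-2}b$ and $a\,(\operatorname{ad}a)^{n-3}b$. ∎

**Remark.** In [F, §2.2] it is stated that $P\cap H_+^2=[P,P]$ for free and cofree $H$. We have not used this statement, and it fails in general. So $V_n(0)$ should not be read as the number of Lie generators of $P$ in degree $n$.

For an example, let $W$ have basis $a_1,\dots,a_4$ in degree 1, and let $H=U$. Choose $z_{ij}=-z_{ji}\in H_2$ with $\bar\Delta z_{ij}=a_i\otimes a_j-a_j\otimes a_i$. Products in degree 2 have symmetric coproducts, so the $a_i$ and the $z_{ij}$ with $i<j$ are part of a free generating set. The element
$$\xi=\sum_{\rho\in\mathfrak S_4}\operatorname{sgn}(\rho)\,\bigl[[a_{\rho(1)},a_{\rho(2)}],\,z_{\rho(3)\rho(4)}\bigr]$$
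lies in $H_+^2$, and it is primitive by the Jacobi identity. It does not lie in the subalgebra generated by the $a_i$.

For $m\le3$, Corollary 4.2 and parity give $P_m\subset F_{1-m}$, so $P_m$ consists of Lie polynomials in the $a_i$. Hence $\xi\notin[P,P]$.
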